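# Sharp energy thresholds for the inhomogeneous Willmore equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard, Wheeler and Wheeler proved local estimates for the inhomogeneous Willmore equation when the total curvature is sufficiently small. We find the optimal energy hypotheses, in every codimension. The mean curvature and the $W^{3,p}$ norm of the immersion are controlled as soon as the Willmore energy stays below $4\pi$, even when the total curvature is large and concentrates. The Gauss map is controlled as soon as the total curvature stays below $8\pi$ in $\mathbb R^3$, or below $4\pi$ in $\mathbb R^m$, $m\ge4$. All three constants are sharp, and the curvature estimates are linear in the data.

## 1. Introduction

Write $D_\rho(x)$ for discs in $\mathbb C$, $D_\rho=D_\rho(0)$ and $D=D_1$. A *weak conformal immersion* is a map $\Phi\in W^{2,2}_{\rm loc}(D,\mathbb R^m)$, $m\ge3$, with $\partial_i\Phi\cdot\partial_j\Phi=e^{2\lambda}\delta_{ij}$ and $\lambda\in L^\infty_{\rm loc}$. Let $n$ be its Gauss map, $A_{ij}=(\partial_{ij}\Phi)^\perp$ its second fundamental form, and $H=\frac12e^{-2\lambda}\Delta\Phi$ its mean curvature vector. Put
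$$h=e^\lambda|H|,\qquad W(\Phi)=\int_D h^2 .$$
Thus $W$ is the Willmore energy, and $\int_D|\nabla n|^2=\int|A|^2\,d\mathrm{vol}$ is the total curvature.

The inhomogeneous Willmore equation is
$$\operatorname{div}\big(\nabla H-2\pi_n\nabla H+|H|^2\nabla\Phi+T\big)=v .$$
Here $\pi_n$ is the normal projection, and $\pi_\top$ will denote the tangential one. As in [BWW], the equation is understood in distributions as
$$-\Delta H+\operatorname{div}(Q+T)=v,\qquad Q_j=|H|^2\partial_j\Phi-2e^{-2\lambda}\sum_k(H\cdot A_{jk})\,\partial_k\Phi. \tag{1.1}$$
We keep the standing hypothesis of [BWW]:
$$\|\nabla\lambda\|_{L^{2,\infty}(D)}\le\Lambda. \tag{1.2}$$

### Known results

* For $T=v=0$, $\varepsilon$-regularity under small total curvature is due to Kuwert–Schätzle [KS] and Rivière [Ri]. Michelat–Rivière [MR, Theorem 3.8] refined the estimates for $H$ in that regime. Bernard–Laurain–Marque [BLM] proved a variant for small trace-free curvature.
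* For general $T$ and $v$, the main theorem of Bernard–Wheeler–Wheeler [BWW] estimates $h$, $\nabla n$, $\nabla^2n$ and $\nabla^3n$ when $\|\nabla n\|_{L^2}$ is below an unspecified small constant. In the arXiv version, which we quote, the bounds for $\nabla^2n$ and $\nabla^3n$ are $C(1+N)^2$ and $C(1+N)^3$. Here $N$ is the norm of the data plus $\|\nabla n\|_{L^2}$.
* The best result we know that assumes smallness of $H$ alone is due to Marque [Ma]. It treats $m=3$ and $T=v=0$, and requires $W\le\varepsilon$, with $\varepsilon$ depending on $\Lambda$ and on the total curvature. Its constants depend on the scale at which $\nabla n$ concentrates. Marque removes this last dependence for sequences that form a single minimal bubble.
* Müller–Šverák [MS] and Kuwert–Li [KL] showed that
$$\gamma_3=8\pi,\qquad \gamma_m=4\pi\quad(m\ge4)$$
are the optimal total curvature thresholds for controlling the conformal factor. No equation is involved in their results.

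### New results

For $1<p<2$ let $p^*=2p/(2-p)$. Call $q$ *admissible* for $p$ if $q=p^*$ when $p<2$, $2<q<\infty$ when $p=2$, and $q=\infty$ when $p>2$. Constants $C$ depend only on $m,\delta,\Lambda$ and the exponents.

**Theorem A.** Let $1<p<\infty$ and $\delta>0$. Let $\Phi$ be a weak conformal immersion satisfying (1.1) with $v=0$, (1.2), and
$$W(\Phi)\le4\pi-\delta .$$
Put $M=\|e^\lambda T\|_{L^p(D)}+\|e^\lambda H\|_{L^2(D)}$.

(a) For admissible $q$,
$$\|e^\lambda H\|_{L^q(D_{1/2})}\le CM.$$
If $p<2$, then also $\|e^\lambda\nabla H\|_{L^p(D_{1/2})}\le CM$.

(b) $\|\nabla\Phi\|_{W^{2,p}(D_{1/2})}\le C'\|\nabla\Phi\|_{L^2(D)}$, where $C'$ depends in addition on an upper bound for $M$.

**Theorem B.** Let $\Phi$ be a weak conformal immersion satisfying (1.1), (1.2), and
$$\int_D|\nabla n|^2\le\gamma_m-\delta .$$

(i) If $v=0$ and $1<p<\infty$, then
$$\|\nabla n\|_{W^{1,p}(D_{1/2})}\le C\big(\|e^\lambda T\|_{L^p(D)}+\|\nabla n\|_{L^2(D)}\big).$$

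(ii) If $T=0$ and $1<r<\infty$, then
$$\|\nabla n\|_{W^{2,r}(D_{1/2})}\le C\big(\|e^\lambda v\|_{L^r(D)}+\|\nabla n\|_{L^2(D)}\big).$$

(iii) If $T=0$, then
$$\|\nabla^2 n\|_{L^{2,\infty}(D_{1/2})}\le C\big(\|e^\lambda v\|_{L^1(D)}+\|\nabla n\|_{L^2(D)}\big).$$

**Theorem C.** For every $m\ge3$, Theorems A and B fail with $\delta=0$, even when $T=v=0$. The constant in Theorem A(a) cannot be chosen independent of $\Lambda$, however small the total curvature is.

By scaling and Sobolev embedding, Theorems A and B contain every estimate in the main theorem of [BWW], with the optimal threshold and a linear right-hand side. Theorem A improves Marque's theorem already for $m=3$ and $T=0$: the threshold is universal and sharp, and no concentration scale enters. Section 8 gives applications to bubbling and to gap theorems.

### Method

We use Rivière's conservation laws [Ri], in the inhomogeneous form of [Be, BWW]. Marque observed that in $\mathbb R^3$ the system for Rivière's potentials $(S,R)$ can be written with $H\nabla\Phi$ in place of $\nabla n$.

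Our starting point is more precise. In every codimension, when $T=v=0$, the pair $(S,R)$ is a conformal map *with the same Willmore density as $\Phi$*. In codimension at most two this is closely related to the Bäcklund transform of [BFLPP, §9]. Willmore's inequality, applied to maps of this kind, gives an a priori estimate that holds up to $4\pi$.

## 2. Preliminaries

Let $z=x+iy$, $\bar\partial=\frac12(\partial_x+i\partial_y)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The Gauss and Liouville equations hold for weak conformal immersions [KL, §2], and
$$2h^2\le|\nabla n|^2=4h^2+2\Delta\lambda,\qquad |\nabla^2\Phi|^2=e^{2\lambda}\big(|\nabla n|^2+4|\nabla\lambda|^2\big),\qquad e^\lambda|Q|\le Ch|\nabla n|. \tag{2.1}$$

**Scaling.** Dilating $\mathbb R^m$ adds a constant to $\lambda$ and leaves $h$, $n$, $e^\lambda T$ and $e^\lambda v$ unchanged. If $D_\rho(x)\subset D$, then $\Phi(x+\rho\,\cdot)$ inherits the hypotheses of Theorem A or B. Its data have norms
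$$\rho^{2-2/p}\|e^\lambda T\|_{L^p(D_\rho(x))},\qquad \rho^{3-2/r}\|e^\lambda v\|_{L^r(D_\rho(x))}.$$
So each estimate, once proved on $D_{1/2}$, holds by covering on every $D_\theta$ with $\theta<1$, with a constant depending on $\theta$.

**The conformal factor.** We use [KL, Corollary 2.4]: if $\int_D|\nabla n|^2\le\gamma_m-\delta$, there is a function $\mu$ with
$$\Delta\mu=\Delta\lambda\ \text{ in }D,\qquad \|\mu\|_{L^\infty}+\|\nabla\mu\|_{L^2}\le C(m,\delta). \tag{2.2}$$
If (1.2) also holds, interior estimates for the harmonic function $\lambda-\mu$ give
$$\operatorname{osc}_{D_{3/4}}\lambda+\|\nabla\lambda\|_{L^2(D_{3/4})}\le C. \tag{2.3}$$

**Linear estimates.** The Cauchy transform $\mathcal Cf(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}\,d^2\zeta$ inverts $\bar\partial$. For $1<p<2$,
$$\|\mathcal Cf\|_{L^{p^*}(\mathbb C)}+\|\nabla\mathcal Cf\|_{L^p(\mathbb C)}\le C\|f\|_{L^p(\mathbb C)},$$
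and $\mathcal C$ maps $L^1(D)$ boundedly to $L^p(D)$.

We also use the following standard subcritical estimate. Let $t>2$, $1<s\le t$ and $w\in W^{1,s}_{\rm loc}(D)$, with $|\bar\partial w|\le a|w|+b$ and $\|a\|_{L^t(D)}\le\kappa$. Then
$$\|w\|_{W^{1,s}(D_\theta)}\le C(s,t,\kappa,\theta)\big(\|b\|_{L^s(D)}+\|w\|_{L^2(D)}\big). \tag{2.4}$$
This is a finite Calderón–Zygmund and Sobolev bootstrap, in which each step lowers the reciprocal of the integrability exponent of $w$ by $\frac12-\frac1t$.

The next lemma passes from bounded data to arbitrary data.

**Lemma 2.1.** Let $\alpha>0$, $1\le t<\infty$ and $\max(2,t)\le s\le\infty$. Let $X=L^s$; if $s=2$ we also allow $X=L^{2,\infty}$. Suppose that $\|E\|_{L^2(D)}\le\kappa$ and
$$\|g\|_{X(D_{\rho/2}(x))}\le\kappa\big(\|F\|_{L^t(D_\rho(x))}+\rho^{-\alpha}\|E\|_{L^2(D_\rho(x))}\big)$$
whenever $D_\rho(x)\subset D$ and $\rho^\alpha\|F\|_{L^t(D)}\le1$. Then
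$$\|g\|_{X(D_{1/2})}\le C(\kappa,\alpha)\big(\|F\|_{L^t(D)}+\|E\|_{L^2(D)}\big).$$

*Proof.* Take $\rho=\min\{1/4,\|F\|_{L^t(D)}^{-1/\alpha}\}$. Cover $D_{1/2}$ by discs $D_{\rho/2}(x_j)$, $x_j\in D_{1/2}$, whose doubles have bounded overlap. The $X$ norm on a union is at most the $\ell^s$ norm of the $X$ norms on the pieces. Since $s\ge\max(2,t)$,
$$\|g\|_{X(D_{1/2})}\le C\big(\|F\|_{L^t}+\rho^{-\alpha}\|E\|_{L^2}\big).$$
Finally, $\rho^{-\alpha}\|E\|_{L^2}\le4^\alpha\|E\|_{L^2}+\kappa\|F\|_{L^t}$. ∎

## 3. The null field of a solution

In this section $\Phi$ solves (1.1) with $v=0$ and $T\in L^p_{\rm loc}$, $1<p<\infty$. No energy bound is assumed.

We work in the Clifford algebra of $\mathbb R^m$. It is identified with the Euclidean space $\bigwedge\mathbb R^m$, and the product of two vectors is $ab=a\cdot b+a\wedge b$. After complexification, the dot is complex bilinear and $|\cdot|$ is the Hermitian norm. For vectors $a,b,c,d$,
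$$(ab)\cdot(cd)=(a\cdot b)(c\cdot d)+(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c). \tag{3.1}$$
Let $e_j=e^{-\lambda}\partial_j\Phi$ and $\tau=e_1e_2$, so that $n=\star\tau$. Since $\Phi_z=\frac12e^\lambda(e_1-ie_2)$,
$$\Phi_z\Phi_z=\Phi_{\bar z}\Phi_{\bar z}=0,\qquad \Phi_{\bar z}\Phi_z=\tfrac12e^{2\lambda}(1-i\tau),\qquad\Phi_z\tau=i\Phi_z. \tag{3.2}$$

For a pair $F=(F_1,F_2)$ put $F^c=\frac12(F_1+iF_2)$. Writing $A_{jk}=e^{2\lambda}H\delta_{jk}+A^\circ_{jk}$ in (1.1) gives
$$Q^c=-|H|^2\Phi_{\bar z}+\beta\,\Phi_z,\qquad \beta=-2e^{-2\lambda}H\cdot(A^\circ_{11}+iA^\circ_{12}). \tag{3.3}$$

By the Poincaré lemma there is an $\mathbb R^m$-valued distribution $L$, unique up to a constant, with $\nabla^\perp L=Q+T-\nabla H$. Then $Z=L-iH$ satisfies
$$\bar\partial Z=-i(Q+T)^c. \tag{3.4}$$
The right side lies in $L^1_{\rm loc}$, so $Z\in L^s_{\rm loc}$ for every $s<2$. Define
$$U=Z\Phi_z,\qquad B=\tfrac12e^{2\lambda}\big(LH+|H|^2\tau\big),\qquad f=-iT^c\Phi_z .$$

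**Proposition 3.1.** We have $Z,U\in W^{1,p}_{\rm loc}$ and $\Phi\in W^{3,p}_{\rm loc}$. Moreover
$$U\cdot U=0,\qquad 2|U|^2=e^{2\lambda}|Z|^2\ge h^2, \tag{3.5}$$
$$\bar\partial U=B+f,\qquad B\text{ is real},\qquad |B|=\tfrac1{\sqrt2}\,h|U|,\qquad |f|\le Ce^\lambda|T|, \tag{3.6}$$
$$\Delta\Phi=4\operatorname{Im}\langle\Phi_{\bar z}U\rangle_1, \tag{3.7}$$
where $\langle\cdot\rangle_1$ denotes the vector part.

*Proof.* **Algebra.** By (3.1), $U\cdot U=(Z\cdot Z)(\Phi_z\cdot\Phi_z)=0$ and
$$|U|^2=|Z\cdot\Phi_z|^2+|Z|^2|\Phi_z|^2-|Z\cdot\Phi_{\bar z}|^2 .$$
The first and last terms cancel, because $H$ is normal and $L$ is real. This proves (3.5).

Again by (3.1), $|LH|=|L||H|$ and $(LH)\cdot\tau=0$. Hence $|B|=\frac12e^{2\lambda}|H||Z|=h|U|/\sqrt2$.

By (3.2), the term containing $\beta$ drops out of $Q^c\Phi_z$, and
$$-iQ^c\Phi_z+Z\Phi_{z\bar z}=\tfrac12e^{2\lambda}|H|^2(i+\tau)+\tfrac12e^{2\lambda}\big(LH-i|H|^2\big)=B. \tag{3.8}$$
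This gives $\bar\partial U=B+f$ once the product rule is justified.

The tangential part of $Z$ is a combination of $\Phi_z$ and $\Phi_{\bar z}$, and its normal part anticommutes with $\Phi_{\bar z}$. Therefore
$$\Phi_{\bar z}Z\Phi_z=-\tfrac12e^{2\lambda}Z^\perp(1-i\tau).$$
As $Z^\perp\tau$ is a 3-vector, (3.7) follows.

**Regularity.** Suppose first that $p<2$, and put $q=p^*$. Apply the product rule to $Z_\epsilon\Phi_z$, where $Z_\epsilon$ is a mollification of $Z$, and take imaginary parts:
$$\operatorname{Im}\bar\partial(Z_\epsilon\Phi_z)=\operatorname{Im}\big((\bar\partial Z)_\epsilon\Phi_z\big)-\tfrac12e^{2\lambda}H_\epsilon H .$$
The right side converges in $L^1_{\rm loc}$. By (3.4) and (3.8), $\operatorname{Im}\bar\partial U=\operatorname{Im}f$.

On a disc $\Omega\Subset D$ we can therefore write $U=G_z+\mathcal C(1_\Omega f)$, with $G$ real and $G\in W^{1,p}(\Omega)\subset L^q(\Omega)$. The identity $U\tau=iU$ gives $\nabla G-(\nabla^\perp G)\tau\in L^q(\Omega)$. For $\eta\in C_c^\infty(\Omega)$, the function $w=\eta G\in W_0^{1,p}(\Omega)$ thus satisfies
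$$\Delta w=\operatorname{div}\big((\nabla^\perp w)\tau\big)+\operatorname{div}F,\qquad F\in L^q(\Omega).$$

Let $\mathcal Ku$ be the solution, with zero boundary values on $\partial\Omega$, of
$$\Delta\mathcal Ku=\operatorname{div}\big((\nabla^\perp u)\tau\big)=\partial_x(u\tau_y)-\partial_y(u\tau_x).$$
We have $\frac1p=\frac12+\frac1q$. So the Sobolev and Calderón–Zygmund inequalities show that $\mathcal K$ has norm at most $C\|\nabla\tau\|_{L^2(\Omega)}$ on $W_0^{1,p}(\Omega)$. The same bound holds on $W_0^{1,q}(\Omega)$, where the right side equals $u_x\tau_y-u_y\tau_x\in L^p$. With the gradient norms on these spaces, $C$ does not depend on the radius of $\Omega$.

Choose $\Omega$ so small that both operator norms are at most $\frac12$. Since $w-\mathcal Kw\in W_0^{1,q}$, the Neumann series gives $w\in W_0^{1,q}$. Hence $U,Z\in L^q_{\rm loc}$.

Now $Q\in L^p_{\rm loc}$ by (2.1), so $Z\in W^{1,p}_{\rm loc}$ by (3.4). The product rule is then valid, and gives $U\in W^{1,p}_{\rm loc}$ and (3.6). The equation $\Delta\Phi=|\nabla\Phi|^2H$ gives $\Phi\in W^{3,p}_{\rm loc}$.

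If $p\ge2$, apply the above with all exponents below $2$. Then $Z$ and $\nabla^2\Phi$ lie in $L^s_{\rm loc}$ for all $s<\infty$, and the preceding paragraph applies again. ∎

## 4. A sharp inequality for null fields

This section does not involve $\Phi$. Fix $1<p<2$ and $q=p^*$. All norms are taken over $\mathbb C$.

**Proposition 4.1.** Let $U\in L^q(\mathbb C,\mathbb C^\ell)$, $f\in L^p$ and $0\le h\in L^2$ satisfy
$$U\cdot U=0,\qquad\bar\partial U=B+f,\qquad B\text{ real},\qquad|B|\le\tfrac1{\sqrt2}\,h|U|. \tag{4.1}$$
If $\int h^2\le4\pi-\delta$, then
$$\|U\|_{L^q}+\|\nabla U\|_{L^p}\le C(\ell,p,\delta)\|f\|_{L^p}.$$

Under (4.1), $B\in L^p$. The difference $U-\mathcal C(B+f)$ is entire and lies in $L^q$, so it vanishes. Thus
$$U=\mathcal C(B+f),\qquad\|\nabla U\|_{L^p}\le C\big(\|h\|_{L^2}\|U\|_{L^q}+\|f\|_{L^p}\big). \tag{4.2}$$
We first treat $f=0$.

**Lemma 4.2.** If $0\ne U\in L^q$ satisfies (4.1) with $f=0$ and $h\in L^2$, then $\int h^2\ge4\pi$.

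*Proof.* **Step 1: $U\in L^2$.** Since $(zU)\cdot(zU)=0$, we have $|z||U|=\sqrt2\,|\operatorname{Im}(zU)|$. Also $B$ is real, and $\operatorname{Im}\frac z{z-\zeta}=\operatorname{Im}\frac\zeta{z-\zeta}$. So (4.2) gives
$$|z||U(z)|\le\frac1\pi\int\frac{\min(|z|,|\zeta|)}{|z-\zeta|}\,h(\zeta)|U(\zeta)|\,d^2\zeta .$$
The bounded weight $\omega_R(z)=\min(|z|,R)$ satisfies $\omega_R(z)\min(1,|\zeta|/|z|)\le\omega_R(\zeta)$. By the Hardy–Littlewood–Sobolev and Hölder inequalities,
$$\|\omega_RU\|_{L^q}\le C\|h\,\omega_RU\|_{L^p}\le C\|h\|_{L^2(|z|>R_0)}\|\omega_RU\|_{L^q}+CR_0\|h\|_{L^2}\|U\|_{L^q}.$$
Fix $R_0$ so large that the first term on the right can be absorbed, and let $R\to\infty$. We get $zU\in L^q$. Hölder's inequality then gives $U\in L^2$, and hence $B\in L^1$.

**Step 2: Willmore's inequality.** We follow Simon's monotonicity argument [Si]. Since $\bar\partial U$ is real, $U=G_z$ for some $G\in W^{2,p}_{\rm loc}(\mathbb C,\mathbb R^\ell)$. The identity $U\cdot U=0$ says that
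$$G_x\cdot G_y=0,\qquad |G_x|=|G_y|=:\sigma=\sqrt2\,|U|\in L^2 .$$
Differentiating that identity gives $U\cdot B=0$ almost everywhere. Thus $\Delta G=4B$ is orthogonal to $G_x$ and $G_y$, and $|\Delta G|\le2h\sigma$.

As $G\in W^{1,q}_{\rm loc}$ with $q>2$, it is differentiable almost everywhere. Choose a point $z_0$ of differentiability that is a Lebesgue point of $\nabla G$ and of $\sigma^2$, with $\sigma(z_0)>0$. Translate so that $G(z_0)=0$, and set
$$a_\epsilon=\epsilon^{-2}\int_{\{|G|\le\epsilon\}}\sigma^2,\qquad b_\epsilon^2=\int_{\{|G|\le\epsilon,\ \sigma>0\}}h^2 .$$
The set $\{|G|\le\epsilon\}$ contains a disc about $z_0$ of radius $(1-o(1))\epsilon/\sigma(z_0)$. Hence $\liminf_{\epsilon\to0}a_\epsilon\ge\pi$. Since $\nabla G=0$ almost everywhere on $\{G=0\}$, we also have $b_\epsilon\to0$.

The field $X=G/\max(|G|,\epsilon)^2$ is bounded, and $\nabla X\in L^2$. We have
$$\int\nabla G\cdot\nabla X=-\int\Delta G\cdot X,$$
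because the error from a cutoff at radius $R$ is at most $C\epsilon^{-1}\|\nabla G\|_{L^2(|z|>R)}\to0$.

Let $G^\perp$ be the part of $G$ orthogonal to $G_x,G_y$, and let $\xi=\sigma|G^\perp|/|G|^2$. On $\{|G|>\epsilon\}$ we have $\nabla G\cdot\nabla X=2\xi^2$ and $|\Delta G\cdot X|\le2h\xi$. On $\{|G|\le\epsilon\}$ we have $\nabla G\cdot\nabla X=2\sigma^2/\epsilon^2$ and $|\Delta G\cdot X|\le2h\sigma/\epsilon$. Therefore
$$a_\epsilon\le\sqrt{a_\epsilon}\,b_\epsilon+\int_{\{|G|>\epsilon\}}(h\xi-\xi^2)\le\sqrt{a_\epsilon}\,b_\epsilon+\frac14\int h^2 .$$
Letting $\epsilon\to0$ gives $\int h^2\ge4\pi$. ∎

*Proof of Proposition 4.1.* By (4.2) it suffices to bound $\|U\|_{L^q}$. If no such bound holds, there are $(U_k,B_k,f_k,h_k)$ satisfying the hypotheses with $\|U_k\|_{L^q}=1$ and $\|f_k\|_{L^p}\to0$. By (4.2), $\|\nabla U_k\|_{L^p}\le C$.

We find a scale on which $U_k$ stays nontrivial by Hedberg's argument [He]. Let $(U_k)_{x,\rho}$ be the mean of $U_k$ on $D_\rho(x)$, and let $S_k=\sup_{x,\rho}\rho^{2/q}|(U_k)_{x,\rho}|$. With $\mathcal M$ the maximal operator, for almost every $x$ and every $\rho$,
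$$|U_k(x)|\le C\rho\,\mathcal M|\nabla U_k|(x)+\rho^{-2/q}S_k .$$
Optimizing in $\rho$ gives $|U_k|\le C(\mathcal M|\nabla U_k|)^{p/q}S_k^{1-p/q}$. Taking $L^q$ norms yields $S_k\ge c>0$.

The hypotheses and the norms are invariant under
$$(U,B,f,h)\mapsto\big(\rho^{2/q}U,\ \rho^{2/p}B,\ \rho^{2/p}f,\ \rho h\big)(x+\rho\,\cdot).$$
So we may assume $|(U_k)_{0,1}|\ge c/2$. Along a subsequence, $U_k\to U$ weakly in $L^q$ and, by Rellich's theorem, strongly in $L^2_{\rm loc}$. Also $B_k\rightharpoonup B$ in $L^p$ and $h_k\rightharpoonup h$ in $L^2$.

Then $U\ne0$, $U\cdot U=0$, and $\bar\partial U=B$ is real. Since $h_k|U_k|\rightharpoonup h|U|$ in $L^1_{\rm loc}$, we have $|B|\le h|U|/\sqrt2$. Finally $\int h^2\le4\pi-\delta$. This contradicts Lemma 4.2. ∎

## 5. Proof of Theorem A

**Step 1: a good annulus.** Test $|\nabla n|^2=4h^2+2\Delta\lambda$ with a cutoff function. By (1.2),
$$\int_{D_{7/8}}|\nabla n|^2\le16\pi+C\Lambda. \tag{5.1}$$
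Write $\mathcal A_j=\{z:\big||z|-r_0\big|<jd\}$. By the pigeonhole principle there are $d=d(\Lambda)>0$ and $r_0$ with
$$\mathcal A_4\subset D_{7/8}\setminus D_{3/4},\qquad\int_{\mathcal A_4}|\nabla n|^2\le\pi .$$
Apply (2.3) on the discs $D_{4d}(x)$ with $|x|=r_0$. A bounded number of the discs $D_{3d}(x)$ cover the connected set $\mathcal A_2$, so $\operatorname{osc}_{\mathcal A_2}\lambda\le C$. After a dilation of $\mathbb R^m$, $|\lambda|\le C$ on $\mathcal A_2$.

**Step 2: the estimate for $U$ when $p<2$.** By (2.1) and (3.4),
$$\|H\|_{L^2(\mathcal A_2)}+\|\bar\partial Z\|_{L^1(\mathcal A_2)}\le CM .$$
Hence $Z_1=\mathcal C(1_{\mathcal A_2}\bar\partial Z)$ satisfies $\|Z_1\|_{L^p(D)}\le CM$. The function $Z_0=Z-Z_1$ is holomorphic on $\mathcal A_2$. Its imaginary part $-H-\operatorname{Im}Z_1$ has $L^p(\mathcal A_2)$ norm at most $CM$. Thus $|\operatorname{Im}Z_0|+|Z_0'|\le CM$ on $\mathcal A_1$.

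Choose the free constant in $L$ so that $\operatorname{Re}Z_0(r_0)=0$. Then $|Z_0|\le CM$ on $\mathcal A_1$, and so $\|U\|_{L^p(\mathcal A_1)}\le CM$.

Take $\eta\in C_c^\infty(D_{r_0+d})$ with $0\le\eta\le1$, $\eta=1$ on $D_{r_0-d}$ and $|\nabla\eta|\le C$. By Proposition 3.1, $\eta U\in L^{p^*}(\mathbb C)$, and
$$\bar\partial(\eta U)=\eta B+(\eta f+\eta_{\bar z}U).$$
Proposition 4.1 applies to $\eta U$, with $h$ extended by zero. Since $\nabla\eta$ vanishes outside $\mathcal A_1$, it gives
$$\|U\|_{L^{p^*}(D_{3/4})}+\|\nabla U\|_{L^p(D_{3/4})}\le CM. \tag{5.2}$$
By (3.5), $\|h\|_{L^{p^*}(D_{3/4})}\le CM$.

**Step 3: the estimate for $\nabla H$ when $p<2$.** For a complex vector $Y$, the products $Y^\perp\Phi_z$ and $(\pi_\top Y)\Phi_z$ are orthogonal. So $|Y\Phi_z|\ge e^\lambda|Y^\perp|/\sqrt2$. Apply this to
$$(\partial_jZ)\Phi_z=\partial_jU-Z\,\partial_j\Phi_z,$$
and use $e^\lambda|\pi_\top\nabla H|\le Ch|\nabla n|$ together with (2.1) and (3.5). This gives
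$$e^\lambda|\nabla H|\le C|\nabla U|+C|U|\big(|\nabla\lambda|+|\nabla n|\big).$$
By (1.2) and (5.1), $|\nabla\lambda|+|\nabla n|$ is bounded in $L^{2,\infty}(D_{3/4})$. The Sobolev and Hölder inequalities in Lorentz spaces [Ta] read $W^{1,p}\subset L^{p^*,p}$ and $L^{p^*,p}\cdot L^{2,\infty}\subset L^p$. With (5.2) they give $\|e^\lambda\nabla H\|_{L^p(D_{3/4})}\le CM$. This proves (a) for $p<2$.

**Step 4: $p\ge2$.** Step 2, applied with exponents below $2$, gives $\|U\|_{L^s(D_{3/4})}\le C_sM$ for every $s<\infty$. This proves (a) for $p=2$.

For every $p\in(1,\infty)$ we now have $\|U\|_{L^{2p}(D_{3/4})}\le CM$, because $2p<p^*$ when $p<2$. By (3.5) and (3.6), $|\bar\partial U|\le|U|^2+|f|$. Hence
$$\|U\|_{W^{1,p}(D_{2/3})}\le C(M+M^2). \tag{5.3}$$

Let $p>2$. If $\|e^\lambda T\|_{L^p}\le1$, then $M\le C$, and (5.3) gives $\|h\|_{L^\infty(D_{1/2})}\le CM$. Put $\alpha=2-2/p>1$. On a disc with $\rho^\alpha\|e^\lambda T\|_{L^p(D)}\le1$, the rescaled estimate is
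$$\|h\|_{L^\infty(D_{\rho/2}(x))}\le C\rho^{\alpha-1}\big(\|e^\lambda T\|_{L^p(D_\rho(x))}+\rho^{-\alpha}\|h\|_{L^2(D_\rho(x))}\big).$$
As $\rho^{\alpha-1}\le1$, Lemma 2.1 proves (a) for arbitrary data.

**Step 5: proof of (b).** We have $|\bar\partial\Phi_z|=h|\Phi_z|/\sqrt2$ and $\|h\|_{L^{2p}(D_{3/4})}\le CM$. By (2.4) with $s=t=2p$,
$$\|\nabla\Phi\|_{L^\infty(D_{2/3})}+\|\nabla^2\Phi\|_{L^{2p}(D_{2/3})}\le C'\|\nabla\Phi\|_{L^2(D)} .$$
The right side of (3.7) is bilinear in $(\nabla\Phi,U)$ with constant coefficients. Therefore
$$|\nabla\Delta\Phi|\le C\big(|\nabla U||\nabla\Phi|+|U||\nabla^2\Phi|\big).$$
By (5.3), the $L^p(D_{2/3})$ norm of this is at most $C'\|\nabla\Phi\|_{L^2(D)}$. The interior Calderón–Zygmund estimate gives (b). ∎

## 6. Proof of Theorem B

By (2.1), $W\le4\pi-\delta/2$, so Theorem A is available. By (2.1) and (2.3), after a dilation,
$$|\lambda|\le C\ \text{ on }D_{3/4},\qquad\|\nabla^2\Phi\|_{L^2(D_{3/4})}\le C. \tag{6.1}$$
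Below, norms without a domain are taken on concentric discs between $D_{1/2}$ and $D_{3/4}$. The disc shrinks slightly at each of the finitely many uses of an interior estimate. In each part, $N$ denotes the sum in parentheses on the right of the claimed inequality. We work with $\tau$, which differs from $n$ by a fixed linear isometry.

**The Gauss map equation.** From $\partial_j\tau=e^{-\lambda}(A_{j1}e_2-A_{j2}e_1)$, $e_1\tau=e_2$ and $e_2\tau=-e_1$, we get
$$\tau_x=\tau_y\tau+2H\Phi_y,\qquad \tau_y=-\tau_x\tau-2H\Phi_x .$$
If $\Phi\in W^{3,p}_{\rm loc}$, differentiation gives
$$\Delta\tau=\tau_y\tau_x-\tau_x\tau_y+2(H_x\Phi_y-H_y\Phi_x). \tag{6.2}$$
Since $|\tau|=1$, we have $|\nabla\tau|^2=-\tau\cdot\Delta\tau$. The terms $(H_x)^\perp\Phi_y$ and $(H_y)^\perp\Phi_x$ are orthogonal, and $|\pi_\top\nabla H|\le C|\nabla\tau|^2$. Consequently
$$|\Delta\tau|\le C\big(|\nabla\tau|^2+|\nabla H|\big),\qquad|\nabla\tau|^2+|\nabla H|\le C|\nabla^2\tau|. \tag{6.3}$$

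**Proof of (i).** Proposition 3.1 gives $\Phi\in W^{3,p}_{\rm loc}$. From $\Delta H=\operatorname{div}(Q+T)$ and (2.1),
$$\|\nabla H\|_{L^p}\le C\big(N+\|h\|_{L^{2p}}\|\nabla\tau\|_{L^{2p}}\big). \tag{6.4}$$
With (6.3) this yields
$$\|\nabla\tau\|_{W^{1,p}}\le C\big(N+\|\nabla\tau\|_{L^{2p}}^2\big). \tag{6.5}$$

Suppose first that $\|e^\lambda T\|_{L^p(D)}\le1$. Theorem A and (6.1) give $\|h\|_{L^{2p}}\le CN$ and $\|\nabla\tau\|_{L^{2p}}\le C$. So $\|\nabla H\|_{L^p}\le CN$ by (6.4). Apply (2.4) to $w=\tau_z$, with $a=C|\nabla\tau|$, $b=C|\nabla H|$, $s=p$ and $t=2p$. This gives $\|\nabla\tau\|_{W^{1,p}}\le CN$.

For $p\ge2$, Lemma 2.1 with $s=t=p$ and $\alpha=2-2/p$ extends the bound on $\nabla^2n$ to arbitrary data. The lower-order term follows by interpolation with $\|\nabla n\|_{L^2}$.

For $p<2$ it remains to treat $N\ge1$. Theorem A(a), (6.1) and $\Delta\Phi=2e^{2\lambda}H$ give $\|\nabla^2\Phi\|_{L^{p^*}}\le C(1+N)\le CN$. Hence
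$$\|\nabla\tau\|_{L^{2p}}^2\le\|\nabla\tau\|_{L^2}\|\nabla\tau\|_{L^{p^*}}\le CN,$$
and (6.5) finishes the proof.

**Proof of (ii).** Let $\Gamma$ be the fundamental solution of $\Delta$, and put $\tilde T=-\nabla\Gamma*(1_{D_{3/4}}v)$. On $D_{3/4}$, $\Phi$ solves (1.1) with data $(\tilde T,0)$.

Let $s=r^*$ if $r<2$, and $s=2r$ if $r\ge2$. Then $s>2$ and $\|\tilde T\|_{L^s}\le C\|e^\lambda v\|_{L^r(D)}$. By Proposition 3.1 and part (i), $\Phi\in W^{3,s}_{\rm loc}(D_{3/4})$ and $\|\nabla^2\tau\|_{L^s}\le CN$.

We can write $Q_j=|H|^2\partial_j\Phi-2(\partial_j\pi_\top)H$, and $\pi_\top$ is a quadratic polynomial in $\tau$. So (6.3) gives $|\nabla Q|\le C|\nabla^2\Phi||\nabla^2\tau|$. By (1.1) and (6.2),
$$|\Delta H|\le|v|+C|\nabla^2\Phi||\nabla^2\tau|,\qquad|\nabla\Delta\tau|\le C|\nabla^2H|+C|\nabla^2\Phi||\nabla^2\tau| .$$
Interior estimates, first for $H$ and then for $\tau$, give
$$\|\nabla\tau\|_{W^{2,r}}\le CN+C\big\||\nabla^2\Phi|\,|\nabla^2\tau|\big\|_{L^r}.$$

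If $r<2$, the last norm is at most $\|\nabla^2\Phi\|_{L^2}\|\nabla^2\tau\|_{L^{r^*}}\le CN$.

If $r\ge2$ and $\|e^\lambda v\|_{L^r(D)}\le1$, Theorem A(b) with exponent $s$ gives $\|\nabla^2\Phi\|_{L^\infty}\le C$. So the last norm is again at most $CN$. Lemma 2.1, with both exponents equal to $r$ and $\alpha=3-2/r$, extends the bound on $\nabla^3n$ to arbitrary data. The lower-order terms follow by interpolation.

**Proof of (iii).** Now $\|\tilde T\|_{L^{2,\infty}}\le C\|e^\lambda v\|_{L^1(D)}$. Part (i) with $p=4/3$ gives $\|\nabla\tau\|_{L^4}\le CN$. The linear estimates leading to (6.5) hold in $L^{2,\infty}$ by interpolation. Thus
$$\|\nabla^2\tau\|_{L^{2,\infty}}\le C\big(N+\|\nabla\tau\|_{L^4}^2\big)\le C(N+N^2).$$
This proves (iii) when $\|e^\lambda v\|_{L^1(D)}\le1$. Lemma 2.1, with $X=L^{2,\infty}$ and $t=\alpha=1$, gives the general case. ∎

## 7. Proof of Theorem C

**The thresholds.** Consider the following conformal Willmore immersions $\Psi$ of $\mathbb C$. The last two are the examples used in [MS, KL].

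| $\Psi$ | $e^\lambda$ | energy on $\mathbb C$ |
|---|---|---|
| round sphere | $2/(1+\lvert z\rvert^2)$ | $W=4\pi$ |
| Enneper's surface in $\mathbb R^3$ | $1+\lvert z\rvert^2$ | $\int\lvert\nabla n\rvert^2=8\pi$ |
| $(z,z^2/2)$ in $\mathbb C^2$ | $(1+\lvert z\rvert^2)^{1/2}$ | $\int\lvert\nabla n\rvert^2=4\pi$ |

In each case $\Phi_k(z)=\Psi(kz)$ satisfies $|\nabla\lambda_k|\le2/|z|$. So (1.2) holds uniformly in $k$. The energy of $\Phi_k$ on $D$ is less than the value in the table.

For the sphere, $M$ and $\|\nabla\Phi_k\|_{L^2}$ are bounded. However, $\|h_k\|_{L^q(D_{1/2})}\ge ck^{1-2/q}\to\infty$ for $q>2$, and $|\nabla\Phi_k(0)|\to\infty$. So both parts of Theorem A fail with $\delta=0$.

For the two minimal surfaces, $\|\nabla n_k\|_{L^q(D_{1/2})}\to\infty$ for every $q>2$. By Sobolev embedding, all parts of Theorem B fail with $\delta=0$.

**Dependence on $\Lambda$.** Let $F$ be a primitive of $e^{z^2}$, and let
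$$\psi(z)=\operatorname{Im}\int_0^ze^{-\zeta^2}d\zeta,\qquad g=|F'||\psi| .$$
The function $\psi$ is harmonic and odd. For $\operatorname{Re}z\ge0$,
$$\int_0^ze^{-\zeta^2}d\zeta=\frac{\sqrt\pi}2-e^{-z^2}\int_0^\infty e^{-2zs-s^2}ds .$$
The last integral has modulus at most $1$, and at most $1/|z|$ after an integration by parts. Hence $g\le\min(1,1/|z|)$ on $\mathbb C$, and $g\not\equiv0$.

Fix $R>2$ and a smooth $u$ with $\Delta u=2|F'|^2\psi$ on $D_{R+2}$. The immersion $(F,tu)$ into $\mathbb C\times\mathbb R$ has metric $|F'|^2|dz|^2+t^2du^2$. Its mean curvature vector is $t\psi\,\mathbf k+O(t^2)$ in $C^1(D_{R+1})$, where $\mathbf k=(0,0,1)$.

Isothermal coordinates depend continuously on the metric. So there are embeddings $\phi_t\to\mathrm{id}$ in $C^2(\overline{D_R})$ such that $\Phi_t=(F,tu)\circ\phi_t$ is conformal. For $\Phi_t$ we have $\nabla n=O(t)$ and $Q=O(t^2)$. Since $\psi$ is harmonic, $\Phi_t$ solves (1.1) with $v=0$ and
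$$T:=\nabla H-Q-t\,\nabla\psi\,\mathbf k=o(t)\quad\text{uniformly on }D_R.$$

Suppose the bound on $e^\lambda H$ in Theorem A(a) held with $C$ independent of $\Lambda$. Apply it to $\Phi_t(R\,\cdot)$, divide by $t$, and let $t\downarrow0$. We obtain
$$R^{1-2/q}\|g\|_{L^q(D_{R/2})}\le C\|g\|_{L^2(D_R)}\le C\sqrt{\log R}.$$
Since $q>2$, this is false for large $R$. ∎

## 8. Applications

**Corollary 8.1.** Let $\Phi_k$ solve (1.1) on $D$ with data $(T_k,0)$. Suppose that $\|\nabla\lambda_k\|_{L^{2,\infty}}$, $\|\nabla\Phi_k\|_{L^2}$ and $\|e^{\lambda_k}T_k\|_{L^p}$ are bounded for some $p\in(1,\infty)$, and that $h_k^2\,dx\,dy\rightharpoonup\nu$ as Radon measures. Then every atom of $\nu$ has mass at least $4\pi$, and $\nabla\Phi_k$ is bounded in $W^{2,p}_{\rm loc}$ away from the atoms.

*Proof.* If $\nu(\{x\})<4\pi$, Theorem A applies on a fixed disc about $x$ for large $k$. Part (b) gives the bound on $\nabla\Phi_k$. Part (a) bounds $h_k$ in $L^q$ near $x$ for some $q>2$, so $\nu(\{x\})=0$. ∎

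For $T_k=0$ this gives $C^{2,\alpha}$ subconvergence, up to translations, across every point where the Willmore energy does not concentrate. Marque [Ma] proved such convergence across a single minimal bubble in $\mathbb R^3$.

**Corollary 8.2.** A conformal Willmore immersion $\mathbb C\to\mathbb R^m$ with $\nabla\lambda\in L^{2,\infty}(\mathbb C)$ and $W<4\pi$ is minimal. Consequently, a Willmore immersion $S^2\to\mathbb R^m$ with $W<8\pi$ is a round sphere.

*Proof.* Theorem A(a) on $D_R$ gives $\|h\|_{L^\infty(D_{R/2})}\le C/R$. Let $R\to\infty$.

Now let $\Psi:\mathbb C\cup\{\infty\}\to\mathbb R^m$ be a conformally parametrized Willmore sphere with $W(\Psi)<8\pi$. It is embedded by [LY]. Inverting about $\Psi(\infty)$ gives a conformal Willmore immersion of $\mathbb C$ with $|\nabla\lambda|\le C_\Psi/(1+|z|)$. Its energy is $W(\Psi)-4\pi$ [KL, §3]. By the first statement this is zero. So $W(\Psi)=4\pi$, and $\Psi$ is round. ∎

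For $m=3,4$ the statement on spheres is known from the classifications of Bryant [Br] and Montiel [Mo]. A classification in all codimensions is given in [MPW]. The proof above uses no classification.

The last corollary strengthens the gap theorem of [BWW]. Its threshold $\gamma_m$ is optimal, by the minimal surfaces of Section 7.

**Corollary 8.3.** For every $\delta>0$ there is $\varepsilon=\varepsilon(m,\delta)>0$ with the following property. Let $\Sigma$ be a smooth, complete, connected, oriented surface immersed in $\mathbb R^m$, with
$$\big|\Delta_\perp H+\langle A\cdot H,A\rangle-2|H|^2H\big|\le c|A|^3 .$$
If $\int_\Sigma|A|^2\le\gamma_m-\delta$ and $c\int_\Sigma|A|^2\le\varepsilon$, then $\Sigma$ is a plane.

*Proof.* A closed surface has $\int|A|^2\ge2W\ge8\pi$, so $\Sigma$ is not compact. We use the following facts about complete oriented surfaces with $\int|A|^2<\infty$, due to Huber, White and Müller–Šverák (see [MS, §4] and [Wh]).

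* $\Sigma$ is conformally a closed surface of some genus $\mathsf g$ with finitely many punctures.
* At the $j$-th end, in a coordinate $z\to\infty$, $\lambda=(d_j-1)\log|z|+O(1)$ for an integer $d_j\ge1$.
* $\int K=2\pi\big(2-2\mathsf g-\sum_j(d_j+1)\big)$, and this lies in $4\pi\mathbb Z$ if $m=3$.

Since $|\int K|\le\frac12\int|A|^2<\gamma_m/2$, we get $\int K=0$. Hence $\Sigma$ is conformally $\mathbb C$, with $\lambda$ bounded.

Apply (2.2) on $D_R$. The harmonic functions $\lambda-\mu_R$ are bounded uniformly in $R$, so their gradients tend to zero locally as $R\to\infty$. Thus $\|\nabla\lambda\|_{L^2(\mathbb C)}\le C(m,\delta)$. So Theorem B holds on every disc, with constants depending only on $m$ and $\delta$.

By the divergence form of the Willmore operator [Ri, Be], (1.1) holds with $T=0$ and $|e^\lambda v|\le c|\nabla n|^3$. Put $\varphi(x,\rho)=\rho^2\|\nabla^3n\|_{L^2(D_\rho(x))}$. Use Theorem B(ii) with $r=2$, and the Gagliardo–Nirenberg inequality
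$$\|w\|_{L^6(D)}^3\le C\|w\|_{L^2(D)}^2\|w\|_{W^{2,2}(D)} .$$
For $\varepsilon\le1$ they give $\varphi(x,\rho/2)\le C\varepsilon\,\varphi(x,\rho)+C$.

Let $S_R=\sup\{\varphi(x,\rho):D_{2\rho}(x)\subset D_R\}$, which is finite. Cover each such $D_\rho(x)$ by boundedly many discs $D_{\rho/4}(y)$ with $y\in D_\rho(x)$. This gives $S_R\le C\varepsilon S_R+C$. For small $\varepsilon$, $S_R$ is therefore bounded independently of $R$. Letting $R\to\infty$ gives $\nabla^3n=0$. So $n$ is a bounded polynomial, hence constant, and $\Sigma$ is a plane. ∎
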